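\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\flow}{T^t_{(\alpha,\varphi)}}

\begin{document}

\begin{abstract}
  We give a short proof of the Fayad--Windsor dichotomy between weak
  mixing and $L^2$ conjugacy to a suspension for special flows over
  irrational rotations. The proof applies to $C^1$ roof functions and
  shows that any one of the three original hypotheses is enough.
\end{abstract}

\title[A Short Proof of a Spectral Dichotomy]{A Short Proof of the
  Fayad--Windsor Dichotomy for Special Flows over Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The spectral study of the special flow $\flow$ over an irrational
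rotation $x \mapsto x+\alpha$ and under a smooth roof function $\varphi$
goes back to Kolmogorov \cite{Kolmogorov}. For Diophantine $\alpha$ and
analytic $\varphi$ he conjugated the flow to a constant time suspension,
which has discrete spectrum. For Liouvillean $\alpha$ the spectrum can be
continuous, as Shklover showed \cite{Shklover}, and it can be mixed, as
Fayad, Katok, and Windsor showed \cite{FKW}.

Katok and Robinson \cite{KR} gave a criterion for weak mixing in terms of
the Fourier coefficients of $\varphi$, and asked whether regular decay of
these coefficients rules out mixed spectrum. Fayad and Windsor answered
with the following result \cite[Theorem 1]{FW}.

\begin{thm*}
  Let $\varphi$ be a positive $C^3$ function on $\T = \R/\Z$ with Fourier
  coefficients $c_m$. Assume that
  \begin{itemize}
  \item[{\rm [H1]}] $\sum_{l \geq 2} |c_{lm}|^2 \leq C_m |c_m|^2$ for a
    summable sequence $(C_m)_{m \geq 1}$,
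  \item[{\rm [H2]}] $\sum_{l \geq 2} |c_{lm}| < K_1 |c_m|$ for some
    $0 < K_1 < 1/4$ and all large $m$,
  \item[{\rm [H3]}] $\sum_{l \geq 2} l |c_{lm}| < K_2 |c_m|$ for some
    $K_2 > 0$ and all large $m$.
  \end{itemize}
  Then, for every irrational $\alpha$, the flow $\flow$ is weak mixing or
  $L^2$ conjugate to a suspension flow.
\end{thm*}

Their proof shows that the flow is weak mixing whenever the coefficients
of the formal conjugacy are not square summable, and it has two cases. If
these coefficients do not tend to zero, it compares the range and the
derivative of Birkhoff sums tuned to a single frequency, in the manner of
\cite{KR}. If they do tend to zero, it passes to a lacunary function
cohomologous to $\varphi$, builds Birkhoff sums tuned to many frequencies,
and proves a triangular array version of the central limit theorem of
Salem and Zygmund \cite{SZ} to find their distribution. We know of no
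other proof in the literature.

We argue in the opposite direction, from an eigenfunction to the
conjugacy, and keep track only of the $L^2$ norms of the centered Birkhoff
sums. An eigenfunction forces these norms to avoid an interval
$(\epsilon, 2\epsilon]$ at all times $n$ for which $n\alpha$ is close to
an integer. Along the multiples of a good return time the norms start at
$0$ and move by steps too short to cross this interval. So they stay
bounded, and this gives the conjugacy. The argument has no cases and needs
no limit theorem, no uniform approximation of Birkhoff sums, and no
continued fraction expansion.

Two ideas are taken over from \cite{KR} and \cite{FW}: testing an
eigenvalue at times of close return, and grouping the small divisors into
multiples of a lacunary sequence. The use of lacunarity to obtain an $L^2$
solution goes back to Herman \cite{Herman}, who proved that a lacunary
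Fourier series which is a measurable coboundary is an $L^2$ coboundary.
The remaining tools are classical, and we credit and prove them as they
appear.

\section{The Dichotomy under a Single Hypothesis}

Throughout we write $e(x) = e^{2\pi i x}$.

\begin{thm}\label{thm:Dichotomy}
  Let $\varphi(x) = \sum_{m \in \Z} c_m e(mx)$ be a positive $C^1$
  function on $\T$. Assume that there are $K > 0$ and $m_0 \geq 1$ such
  that
  \begin{equation}\tag*{{\rm [H]}}
    \sum_{l=1}^\infty |c_{lm}|^2 \leq K^2 |c_m|^2
    \qquad \text{for all } m \geq m_0 .
  \end{equation}
  Then, for every irrational $\alpha$, one of the following holds:
  \begin{enumerate}
  \item $\flow$ is weak mixing;
  \item there is a real function $\psi \in L^2(\T)$ with
    \begin{equation}\label{eq:Additive}
      \psi(x+\alpha) - \psi(x) = \varphi(x) - c_0 ,
    \end{equation}
    so that $\flow$ is $L^2$ conjugate to the suspension flow of height
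    $c_0$.
  \end{enumerate}
\end{thm}

This contains the theorem of Fayad and Windsor, because each of their
hypotheses implies [H] on its own. For [H1] take $K^2 = 1 + \sup_m C_m$.
For [H2] or [H3] take $K = 1 + K_1$ or $K = 1 + K_2$, and bound the
$\ell^2$ norm by the $\ell^1$ norm.

\subsection{Examples}
Hypothesis [H] also allows polynomial decay. Suppose that
$A m^{-s} \leq |c_m| \leq B m^{-s}$ for $m \geq 1$, where $A, B > 0$ and
$s > 2$. Then $\varphi$ is $C^1$ and [H] holds with
$K^2 = (B/A)^2 \sum_{l \geq 1} l^{-2s}$. Hypothesis [H1] fails, since
$|c_{2m}|/|c_m|$ is bounded away from zero.

\section{The Tools}

From now on $\alpha$ is a fixed irrational number and $\norm{t}$ is the
distance from $t$ to $\Z$.

\subsection{Arithmetic}
An integer $r \geq 1$ is a \emph{best return} if
$\norm{r\alpha} < \norm{m\alpha}$ for $1 \leq m < r$. The numbers
$\norm{m\alpha}$, $m \geq 1$, are positive and have infimum $0$. Hence
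there are infinitely many best returns, and $\norm{r\alpha} \to 0$ along
them.

Let $Q$ be the set of denominators $q \geq 1$ of the reduced fractions
$p/q$ with $|\alpha - p/q| < 1/(4q^2)$. It may be finite or empty. The
next lemma takes the place of Legendre's criterion for convergents.

\begin{lem}\label{lem:Arithmetic}
  {\rm (a)} If $q < q'$ belong to $Q$, then $q' > 2q$.

  {\rm (b)} If $m \geq 1$ and $\norm{m\alpha} < 1/(4m)$, then $m = lq$
  for some $q \in Q$ and some integer $l \geq 1$ with
  $\norm{lq\alpha} = l \norm{q\alpha}$.
\end{lem}

\begin{proof}
  (a) The corresponding reduced fractions are distinct, so
  \[
    \frac{1}{qq'} \leq \Bigl| \frac{p}{q} - \frac{p'}{q'} \Bigr|
    < \frac{1}{2q^2}.
  \]

  (b) Let $k$ be the integer nearest to $m\alpha$, and write $m = lq$,
  $k = lp$ with $l = \gcd(k,m)$. Then
  $|q\alpha - p| = \norm{m\alpha}/l < 1/(4q)$. Thus $q \in Q$ and
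  $\norm{q\alpha} = |q\alpha - p| = \norm{m\alpha}/l$.
\end{proof}

\subsection{Cohomological Equations}
The flow $\flow$ is induced by $(x,s) \mapsto (x,s+t)$ on the quotient of
$\T \times \R$ by the identification
$(x,s) \sim (x+\alpha, s-\varphi(x))$. If a real $\psi \in L^2(\T)$ solves
\eqref{eq:Additive}, then the map $(x,s) \mapsto (x, s+\psi(x))$ preserves
Lebesgue measure, commutes with vertical translations, and carries this
identification to the one for the constant roof $c_0$. As in \cite{FW},
this is what is meant by an $L^2$ conjugacy.

The flow is weak mixing if all its eigenfunctions are constant. We recall
the standard equation that describes the contrary situation.

\begin{lem}\label{lem:Eigenfunction}
  If $\flow$ is not weak mixing, then there are a real $\lambda \neq 0$
  and a measurable function $\Psi$ on $\T$ with $|\Psi| = 1$ and
  \begin{equation}\label{eq:Multiplicative}
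    \Psi(x+\alpha) = e^{i\lambda\varphi(x)} \Psi(x)
    \qquad \text{for almost every } x.
  \end{equation}
\end{lem}

\begin{proof}
  Take a nonconstant $F$ with $F \circ \flow = e^{i\lambda t} F$ and lift
  it to $\T \times \R$. The function $e^{-i\lambda s} F(x,s)$ is invariant
  under vertical translations, so $F(x,s) = e^{i\lambda s}\Psi(x)$ almost
  everywhere. The identification gives \eqref{eq:Multiplicative}. Since
  the rotation is ergodic, $|\Psi|$ is a nonzero constant, which we
  normalize to $1$. For the same reason $\lambda = 0$ would make $\Psi$,
  and hence $F$, constant.
\end{proof}

\subsection{Analytical Estimates}
For real $t$ and integers $l \geq 0$ we have
\begin{gather}
  4\norm{t} \leq |e(t)-1| = 2\sin(\pi\norm{t}) \leq 2\pi\norm{t},
  \label{eq:Distance}\\
  |e(lt)-1| \leq l\,|e(t)-1|. \label{eq:Multiple}
\end{gather}
For real $y$ the quantity $|e^{iy}-1-iy|$ is at most $y^2/2$ and at most
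$2|y|$. The geometric mean of these bounds gives
\begin{equation}\label{eq:Taylor}
  |e^{iy}-1-iy| \leq |y|^{3/2}.
\end{equation}
We also need the simplest case of the classical moment inequality for
lacunary series, see \cite[Chapter V]{Zygmund} or \cite{Rudin}.

\begin{lem}\label{lem:FourthMoment}
  If $g(x) = \sum_{q \in Q} b_q e(qx)$ with $\sum |b_q| < \infty$, then
  $\|g\|_4 \leq 2\|g\|_2$.
\end{lem}

\begin{proof}
  If $k = q+q'$ with $q, q' \in Q$, then the larger summand lies in
  $[k/2,k]$. By Lemma \ref{lem:Arithmetic}(a) this interval contains at
  most one element of $Q$, so $k$ comes from at most two ordered pairs
  $(q,q')$. Therefore
  \[
    \|g\|_4^4 = \|g^2\|_2^2
    = \sum_k \Bigl| \sum_{q+q'=k} b_q b_{q'} \Bigr|^2
    \leq 2 \sum_{q,q'} |b_q|^2 |b_{q'}|^2 = 2\|g\|_2^4 . \qedhere
  \]
\end{proof}

\section{The Structure of the Proof}

For $n \geq 0$ consider the centered Birkhoff sum
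\[
  f_n(x) := \sum_{k=0}^{n-1} \varphi(x+k\alpha) - nc_0 ,
\]
a real function of mean zero. For $m \neq 0$ put
\[
  a_m := \frac{c_m}{e(m\alpha)-1}, \qquad
  D_n(m) := \frac{e(mn\alpha)-1}{e(m\alpha)-1}.
\]
Then $|D_n(m)| \leq n$ by \eqref{eq:Multiple}, and
\begin{equation}\label{eq:Coefficients}
  \widehat{f_n}(m) = c_m D_n(m) = a_m \bigl( e(mn\alpha)-1 \bigr),
  \qquad
  \|f_n\|_2^2 = 2\sum_{m \geq 1} |\widehat{f_n}(m)|^2 .
\end{equation}
The smoothness of $\varphi$ will be used only through
\begin{equation}\label{eq:Smoothness}
  \sum_{m \geq 1} m^2 |c_m|^2 < \infty ,
\end{equation}
which also implies $\sum |c_m| < \infty$.

We say that the Birkhoff sums \emph{have a gap} if there are
$\epsilon, \delta > 0$ such that, for every $n \geq 0$,
\begin{equation}\label{eq:Gap}
  \norm{n\alpha} \leq \delta \ \text{ and } \ \|f_n\|_2 \leq 2\epsilon
  \quad \Longrightarrow \quad \|f_n\|_2 \leq \epsilon .
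\end{equation}

\begin{prop}\label{prop:Gap}
  If $\varphi$ is as in Theorem \ref{thm:Dichotomy} and $\flow$ is not
  weak mixing, then the Birkhoff sums have a gap.
\end{prop}

\begin{prop}\label{prop:Conjugacy}
  If $\varphi$ is $C^1$ and the Birkhoff sums have a gap, then
  $\sum_{m \neq 0} |a_m|^2 < \infty$.
\end{prop}

These two propositions prove Theorem \ref{thm:Dichotomy}. Indeed, if the
flow is not weak mixing, then $\psi(x) = \sum_{m \neq 0} a_m e(mx)$ belongs
to $L^2$. It is real because $a_{-m} = \overline{a_m}$, and the two sides
of \eqref{eq:Additive} have the same Fourier coefficients.

\section{Reduction to Lacunary Frequencies}

The only role of [H] is to show that $f_n$ is controlled by its lacunary
part, the absolutely convergent series
\[
  g_n(x) := \sum_{q \in Q} \widehat{f_n}(q)\, e(qx).
\]
The following lemma is our counterpart of the two cohomological reductions
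in \cite{FW}.

\begin{lem}\label{lem:Reduction}
  If $\varphi$ is as in Theorem \ref{thm:Dichotomy}, then there is a
  continuous function $\rho$ on $\T$ with $\rho(0) = 0$ such that
  \[
    \|f_n\|_2 \leq 3K\|g_n\|_2 + \rho(n\alpha)
    \qquad \text{for all } n \geq 0 .
  \]
\end{lem}

\begin{proof}
  Let $M$ be the set of products $lq$ with $l \geq 1$, $q \in Q$,
  $q \geq m_0$, and $\norm{lq\alpha} = l\norm{q\alpha}$. For such a product
  \eqref{eq:Distance} gives
  \[
    |e(lq\alpha)-1| \geq 4l\norm{q\alpha} \geq \frac{l}{2}\,|e(q\alpha)-1|,
  \]
  while \eqref{eq:Multiple} gives $|e(lqn\alpha)-1| \leq l\,|e(qn\alpha)-1|$.
  Hence $|D_n(lq)| \leq 2|D_n(q)|$, and by [H]
  \[
    \sum_{m \in M} |\widehat{f_n}(m)|^2
    \leq 4 \sum_{q \in Q,\, q \geq m_0} |D_n(q)|^2
    \sum_{l \geq 1} |c_{lq}|^2
    \leq 4K^2 \|g_n\|_2^2 .
  \]

  If $m \geq 1$ is outside $M$ and $\norm{m\alpha} < 1/(4m)$, then by
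  Lemma \ref{lem:Arithmetic}(b) we have $m = lq$ with $q < m_0$ and
  $l\norm{q\alpha} < 1/4$. There are finitely many such $m$. Every other
  $m \geq 1$ outside $M$ satisfies $|a_m| \leq m|c_m|$, by
  \eqref{eq:Distance}. In view of \eqref{eq:Smoothness}, the series in
  \[
    \rho(t) := \Bigl( 2\sum_{m \geq 1,\, m \notin M}
    |a_m|^2\, |e(mt)-1|^2 \Bigr)^{1/2}
  \]
  converges uniformly. So $\rho$ is continuous and $\rho(0) = 0$. Finally,
  \eqref{eq:Coefficients} gives
  $\|f_n\|_2^2 \leq 8K^2\|g_n\|_2^2 + \rho(n\alpha)^2$.
\end{proof}

\section{From an Eigenfunction to a Gap}

\begin{proof}[Proof of Proposition \ref{prop:Gap}]
  Take $\lambda$ and $\Psi$ from Lemma \ref{lem:Eigenfunction}, and put
  \[
    \omega(t) := \|\Psi(\cdot+t)-\Psi\|_2, \qquad
    z_n := e^{-i\lambda nc_0}.
  \]
  Translation is continuous in $L^2$, so $\omega(t) \to 0$ as
  $\norm{t} \to 0$. Iterating \eqref{eq:Multiplicative} gives
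  $e^{i\lambda f_n(x)} = z_n \Psi(x+n\alpha)/\Psi(x)$, and therefore
  \[
    \|e^{i\lambda f_n}-z_n\|_2 = \omega(n\alpha).
  \]
  Take the inner product with $g_n$ of both sides of the identity
  \[
    i\lambda f_n = \bigl( e^{i\lambda f_n}-z_n \bigr) + (z_n-1)
    - \bigl( e^{i\lambda f_n}-1-i\lambda f_n \bigr).
  \]
  We have $\langle f_n,g_n \rangle = \|g_n\|_2^2$, and $g_n$ is orthogonal
  to the constants. So \eqref{eq:Taylor} yields
  \[
    |\lambda|\,\|g_n\|_2^2 \leq \omega(n\alpha)\,\|g_n\|_2
    + |\lambda|^{3/2} \int_\T |f_n|^{3/2}\,|g_n|\,dx .
  \]
  By H\"older's inequality with exponents $4/3$ and $4$, and by Lemma
  \ref{lem:FourthMoment}, the integral is at most
  $\|f_n\|_2^{3/2}\|g_n\|_4 \leq 2\|f_n\|_2^{3/2}\|g_n\|_2$. Thus
  \[
    \|g_n\|_2 \leq 2|\lambda|^{1/2}\|f_n\|_2^{3/2}
    + \omega(n\alpha)/|\lambda| ,
  \]
  and Lemma \ref{lem:Reduction} turns this into
  \begin{equation}\label{eq:Main}
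    \|f_n\|_2 \leq C\|f_n\|_2^{3/2} + \eta(n\alpha),
  \end{equation}
  where $C = 6K|\lambda|^{1/2}$ and $\eta = \rho + 3K\omega/|\lambda|$.

  Choose $\epsilon > 0$ with $C\sqrt{2\epsilon} \leq 1/2$, and then
  $\delta > 0$ such that $\eta(t) \leq \epsilon/2$ for
  $\norm{t} \leq \delta$. If $\norm{n\alpha} \leq \delta$ and
  $\|f_n\|_2 \leq 2\epsilon$, then \eqref{eq:Main} gives
  $\|f_n\|_2 \leq \frac12\|f_n\|_2 + \frac12\epsilon$, that is,
  $\|f_n\|_2 \leq \epsilon$.
\end{proof}

\section{From a Gap to a Conjugacy}

\subsection{Short Steps}
It is a well known consequence of the Denjoy--Koksma inequality that, for
a $C^1$ function, $f_r$ tends to $0$ uniformly along the best returns, see
\cite{Herman79}. Convergence in $L^2$ is enough for us and can be seen
directly.

\begin{lem}\label{lem:ShortSteps}
  If $\varphi$ is $C^1$, then $\|f_r\|_2 \to 0$ as $r \to \infty$ along
  the best returns.
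\end{lem}

\begin{proof}
  Let $r$ be a best return. For $m \geq r$ we have
  $|D_r(m)| \leq r \leq m$. For $1 \leq m < r$, \eqref{eq:Multiple} and
  \eqref{eq:Distance} give
  \[
    |e(mr\alpha)-1| \leq m\,|e(r\alpha)-1| \leq m\,|e(m\alpha)-1| .
  \]
  Hence $|\widehat{f_r}(m)| \leq m|c_m|$ for all $m \geq 1$. For fixed $m$,
  $\widehat{f_r}(m) = a_m(e(mr\alpha)-1)$ tends to $0$ because
  $\norm{r\alpha} \to 0$. The lemma follows from \eqref{eq:Smoothness} by
  dominated convergence.
\end{proof}

\subsection{Proof of Square Summability}

\begin{proof}[Proof of Proposition \ref{prop:Conjugacy}]
  Let $\epsilon$ and $\delta$ be as in \eqref{eq:Gap}, and fix
  $t \in [0,\delta]$. By Lemma \ref{lem:ShortSteps}, every large best
  return $r$ satisfies $\|f_r\|_2 \leq \epsilon$. For such an $r$ put
  $J_r = \lfloor t/\norm{r\alpha} \rfloor$. We claim that
  \[
    \|f_{jr}\|_2 \leq \epsilon \qquad \text{for } 0 \leq j \leq J_r .
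  \]
  This holds for $j = 0$, since $f_0 = 0$. If it holds for some $j < J_r$,
  then the identity $f_{(j+1)r}(x) = f_{jr}(x) + f_r(x+jr\alpha)$ gives
  $\|f_{(j+1)r}\|_2 \leq 2\epsilon$. Since
  $\norm{(j+1)r\alpha} \leq J_r\norm{r\alpha} \leq \delta$, the gap
  \eqref{eq:Gap} improves this bound to $\epsilon$, and the claim follows
  by induction.

  Set $t_r = J_r\norm{r\alpha}$, so that $J_r r\alpha \equiv \pm t_r$
  modulo $1$. By \eqref{eq:Coefficients}, the claim for $j = J_r$ says that
  \[
    \sum_{m \neq 0} |a_m|^2\,|e(mt_r)-1|^2 \leq \epsilon^2 .
  \]
  As $r \to \infty$ we have $t_r \to t$, so Fatou's lemma gives
  \[
    \sum_{m \neq 0} |a_m|^2\,|e(mt)-1|^2 \leq \epsilon^2 .
  \]
  This holds for every $t \in [0,\delta]$, and we average over $t$. For
  $|m| \geq 1/\delta$,
  \[
    \frac{1}{\delta}\int_0^\delta |e(mt)-1|^2\,dt
    = 2 - \frac{\sin(2\pi m\delta)}{\pi m\delta} \geq 1 .
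  \]
  Hence $\sum_{|m| \geq 1/\delta} |a_m|^2 \leq \epsilon^2$. This proves
  the proposition, and with it Theorem \ref{thm:Dichotomy}.
\end{proof}

\section{Final Comments}

Fayad and Windsor expected their dichotomy to hold for a much larger class
of roof functions, and Theorem \ref{thm:Dichotomy} confirms this.
Hypothesis [H] cannot simply be dropped, since \cite{FKW} contains smooth
roof functions with mixed spectrum.

The positivity of $\varphi$ served only to define the flow, and the values
of the unimodular constants $z_n$ played no part. The same proof therefore
gives the following statement about cocycles. Let $\varphi$ be a real
function satisfying \eqref{eq:Smoothness} and [H]. If
$\Psi(x+\alpha) = \zeta e^{i\lambda\varphi(x)}\Psi(x)$ has a measurable
solution of modulus one for a single real $\lambda \neq 0$ and some
constant $\zeta$, then \eqref{eq:Additive} has a solution in $L^2$.

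\begin{thebibliography}{10}

\bibitem{FKW}
B.~Fayad, A.~Katok, and A.~Windsor,
\emph{Mixed spectrum reparameterizations of linear flows on $\T^2$},
Mosc. Math. J. \textbf{1} (2001), 521--537.

\bibitem{FW}
B.~Fayad and A.~Windsor,
\emph{A dichotomy between discrete and continuous spectrum for a class of
special flows over rotations},
J. Mod. Dyn. \textbf{1} (2007), 107--122. We refer to the version
arXiv:math/0501203.

\bibitem{Herman79}
M.~R. Herman,
\emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle
\`a des rotations},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{49} (1979), 5--233.

\bibitem{Herman}
M.~R. Herman,
\emph{$L^2$ regularity of measurable solutions of a finite-difference
equation of the circle},
Ergodic Theory Dynam. Systems \textbf{24} (2004), 1277--1281.

\bibitem{KR}
A.~Katok, in collaboration with E.~A. Robinson, Jr.,
\emph{Cocycles, cohomology and combinatorial constructions in ergodic
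theory},
Smooth ergodic theory and its applications, Proc. Sympos. Pure Math.,
vol.~69, Amer. Math. Soc., 2001, 107--173.

\bibitem{Kolmogorov}
A.~N. Kolmogorov,
\emph{On dynamical systems with an integral invariant on the torus},
Dokl. Akad. Nauk SSSR \textbf{93} (1953), 763--766.

\bibitem{Rudin}
W.~Rudin,
\emph{Trigonometric series with gaps},
J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem{SZ}
R.~Salem and A.~Zygmund,
\emph{On lacunary trigonometric series},
Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 333--338.

\bibitem{Shklover}
M.~D. Shklover,
\emph{Classical dynamical systems on the torus with continuous spectrum},
Izv. Vyssh. Uchebn. Zaved. Mat. (1967), no.~10, 113--124.

\bibitem{Zygmund}
A.~Zygmund,
\emph{Trigonometric series}, 2nd ed., vol.~I,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
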